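# Two-level Schwarz preconditioners for the Helmholtz equation with coarse spaces of optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Xu, Zheng and Zou proved wavenumber-independent convergence of hybrid Schwarz preconditioners for the Helmholtz equation, using a coarse space of dimension at least of order $\kappa^d$. Later analyses need coarse spaces at least as large. We show that, for subdomains of any size $H\in[\kappa^{-1},1]$, a locally computed coarse space of dimension $O(H^{-d}(\kappa H+\log\kappa)^{d-1})$ brings the preconditioned operator within $\kappa^{-s}$ of the identity, for any prescribed $s$. When $\kappa H\ge\log\kappa$, this dimension is $O(\kappa^{d-1}/H)$. We prove a matching lower bound for all preconditioners of the form "local plus low rank". We also reduce the oversampling in the theorem of Lu et al. from $\log\kappa$ to $(\log\kappa)^{1-1/d}$ wavelengths, and we treat $L^\infty$ coefficients.

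## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron with boundary $\Gamma$, and let
$$a(u,v)=\int_\Omega(\nabla u\cdot\nabla\bar v-\kappa^2u\bar v)-i\kappa\int_\Gamma u\bar v .$$
Let $V$ be the space of continuous Lagrange elements of fixed degree $p$ on a conforming shape-regular simplicial mesh of maximal diameter $h$. Let $\Pi$ be nodal interpolation. For $E\subset\mathbb R^d$ write
$$\|v\|_{0,E}=\|v\|_{L^2(E\cap\Omega)},\qquad \|v\|_E^2=\|\nabla v\|_{0,E}^2+\kappa^2\|v\|_{0,E}^2 .$$
We omit $E$ when $E=\Omega$. The energy norm $\|\cdot\|$ has inner product $(\cdot,\cdot)_\kappa$, and $a$ is bounded in this norm uniformly in $\kappa\ge1$. Let $V'$ be the antidual of $V$, with norm $\|\cdot\|_*$, and put $Av=a(v,\cdot)\in V'$.

We assume that, for fixed $\alpha\in(0,1]$, $q\ge0$ and $C_0$,
$$\textbf{(A1)}\quad\kappa h\le C_0\kappa^{-\alpha},\qquad\qquad\textbf{(A2)}\quad\|v\|\le C_0\kappa^q\|Av\|_*\quad(v\in V).$$
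Lu, Xu, Zheng and Zou [1] work on convex domains, with $h\lesssim\kappa^{-1-1/(2p)}$ and a discrete inf-sup constant $\gtrsim\kappa^{-1}$. This is the case $\alpha=1/(2p)$, $q=1$.

Throughout, $\kappa\ge\kappa_0$. The constants $\kappa_0,C,c>0$ depend only on $\Omega$, $p$, shape regularity and the fixed parameters in the hypotheses. They never depend on $\kappa$, $h$ or the subdomain size $H$.

**The theorem of [1].** The coarse solver in [1] is a localized orthogonal decomposition (LOD) on a mesh of width $\lesssim\kappa^{-1}$, with $\gtrsim\log\kappa$ oversampling layers. The preconditioned operators have bounded norm, and their fields of values stay away from zero. The coarse dimension is $\gtrsim\kappa^d$, which the authors identify as a drawback.

**Other results.**

- Hu and Li [2] and Ma, Alber, Scheichl and Zhang [3] use spectral coarse spaces. Fu et al. [4, 5] use edge multiscale spaces. The papers [3, 4, 5] prove contraction of the fixed-point iteration. All four require subdomains of diameter $\lesssim\kappa^{-1}$, hence $\gtrsim\kappa^d$ subdomains.
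- Galkowski and Spence [6] allow subdomains of any size. They require the coarse projection to satisfy $\kappa\|v-Q_0v\|_0\le\sigma\|v\|$ with $\sigma$ small. Such a $Q_0$ is injective on functions of frequency at most $\kappa$, so its rank is $\gtrsim\kappa^d$.
- Graham and Spence [7] reach dimension $\sim\kappa^d$ with polynomials of degree $\sim\log\kappa$. Galkowski, Spence and Tournier [8] obtain $O(\log\kappa)$ iterations with preasymptotic coarse spaces of fixed degree, whose dimension is $\gg\kappa^d$.

I know of no earlier proof of $\kappa$-independent convergence with a growing number of subdomains and coarse dimension $o(\kappa^d)$.

On local approximation, Ma [11] proved $n$-width decay $\exp(-cn^{1/d})$ for a broad class of equations. Hauck, Ma and Peterseim [12] recently obtained $\exp(-cn^{1/(d-1)})$ for elliptic equations with rough coefficients, together with the conjectured local super-localization rate. For Helmholtz problems, that localization rate appears in [13], conditional on a conjecture. No novelty is claimed here for these exponents as such. Our concern is the dependence on $\kappa H$.

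## 2. New results

### The preconditioner

Fix $H\in[\kappa^{-1},1]$. Take subdomains $\Omega_\ell$, each a union of closed elements, and functions $\chi_\ell:\mathbb R^d\to[0,1]$, such that:

- $\operatorname{diam}\Omega_\ell\le C_0H$, and each ball of radius $H$ meets at most $C_0$ subdomains;
- $\sum_\ell\chi_\ell=1$ on $\overline\Omega$, and each $\chi_\ell$ has Lipschitz constant at most $C_0/H$;
- if $x\in\overline\Omega$ and $\chi_\ell(x)\ne0$, then $\Omega_\ell$ contains all points of $\Omega$ within distance $3H$ of $x$.

There are $O(H^{-d})$ subdomains. Define
$$V_\ell=V|_{\Omega_\ell},\qquad V_\ell^0=\{z\in V:z=0\text{ outside }\Omega_\ell\},$$
$$X_\ell=\{u\in V_\ell:a(u,z)=0\text{ for all }z\in V_\ell^0\}.$$

**Local solvers.** Either of the following maps $G_\ell:V'\to V_\ell$ may be used.

(a) *Minimum norm.* $G_\ell F$ is the $u\in V_\ell$ of least norm $\|u\|_{\Omega_\ell}$ with $a(u,z)=F(z)$ for all $z\in V_\ell^0$.

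(b) *Impedance.* $G_\ell F$ is the $u\in V_\ell$ with $a_\ell(u,z)=F(E_\ell z)$ for all $z\in V_\ell$. Here $a_\ell$ is $a$ with $\Omega,\Gamma$ replaced by $\Omega_\ell,\partial\Omega_\ell$, and $E_\ell$ extends nodal values by zero. For this choice only, we assume that all elements have diameter at least $\kappa^{-b}$, for some fixed $b$.

Both maps are shown below to be well defined. The one-level preconditioner is $LF=\sum_\ell\Pi(\chi_\ell G_\ell F)$.

**Coarse space.** Let $S_\ell$ be spanned by the first $n$ right singular vectors of
$$(X_\ell,\|\cdot\|_{\Omega_\ell})\to(V,\|\cdot\|),\qquad u\mapsto\Pi(\chi_\ell u),\tag{1}$$
with $S_\ell=X_\ell$ if $\dim X_\ell\le n$. Put $V_0=\sum_\ell\Pi(\chi_\ell S_\ell)$. This is the multiscale spectral space of [10, 9, 3].

**Coarse solver.** We use least squares in a locally computable norm:
$$\|F\|_\#^2=\sum_\ell\sup_{0\ne z\in V_\ell^0}\frac{|F(z)|^2}{\|z\|^2},\qquad KF=\operatorname*{argmin}_{w\in V_0}\|F-Aw\|_\# .$$
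The coarse matrix is Hermitian and couples each subdomain to a bounded number of others. The hybrid preconditioner is
$$B=L+K(I-AL).$$

### Statements

**Theorem 1.** *Fix $s>0$. There is $C_1$ such that, for every $H\in[\kappa^{-1},1]$, the choice $n=\lceil C_1(\kappa H+\log\kappa)^{d-1}\rceil$ gives*
$$\|I-BA\|\le\kappa^{-s},\qquad \dim V_0\le CH^{-d}(\kappa H+\log\kappa)^{d-1}.$$
*In particular, $\dim V_0\le C\kappa^{d-1}/H$ whenever $\kappa H\ge\log\kappa$.*

The field of values of $BA$ therefore lies in the disc $|z-1|\le\kappa^{-s}$. Both the fixed-point iteration and GMRES in the energy inner product converge with rate $\kappa^{-s}$. For $H=\kappa^{-\theta}$ with $0<\theta<1$, the coarse dimension is $O(\kappa^{d-1+\theta})$, a power of $\kappa$ below the previous results.

Say that a linear map $V'\to V$ has *type $(H,N)$* if it equals $L+K$, where $\operatorname{rank}K\le N$ and the matrix of $L$ in the nodal basis couples no two nodes more than $H$ apart. Additive and hybrid two-level Schwarz preconditioners with subdomains of diameter at most $H$, including those of [1], have this type with $N$ at most three times the coarse dimension.

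**Theorem 2 (optimal rank).**

*(i) For every $H\in[\kappa^{-1},1]$ there is a preconditioner $B$ of type $(C_0H,\,C\kappa^{d-1}/H)$ with $\|I-BA\|\le\frac12$.*

*(ii) There is $c_1=c_1(\Omega)>0$ with the following property. Let $B$ be any map of type $(H,N)$ with $H\ge\max(h,\kappa^{-1})$, and let the integer $j\ge1$ satisfy*
$$jH\le c_1,\qquad j^2NH\le c_1\kappa^{d-1}.$$
*Then there is a nonzero $u\in C_c^\infty(\Omega)$ with $\|u\|_{H^{p+1}(\Omega)}\le C\kappa^p\|u\|$ such that, for $F=a(u,\cdot)$,*
$$\|u-v\|\ge\tfrac34\|u\|\qquad\text{for all }v\in\operatorname{span}\{(BA)^iBF:0\le i<j\}.$$

Part (ii) uses neither (A1) nor (A2). If the finite element solution $u_h=A^{-1}F$ satisfies $\|u-u_h\|\le\frac14\|u\|$, it gives $\|u_h-v\|\ge\frac25\|u_h\|$. This holds on all sufficiently fine meshes, since (A2) and interpolation give $\|u-u_h\|\le C\kappa^q(\kappa h)^p\|u\|$. On such meshes, a Krylov method started from zero needs
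$$j\gtrsim\min\Big\{H^{-1},\ \big(\kappa^{d-1}/(NH)\big)^{1/2}\Big\}$$
steps, in the worst case, to reduce the relative energy error below $\frac25$.

The bounds $\|BA\|\le C$ and $|(BAv,v)_\kappa|\ge c\|v\|^2$ imply that GMRES achieves this reduction in $O(1)$ steps [18]. Hence, for $H$ below a constant, **any such theorem that is uniform in $h$ requires $N\gtrsim\kappa^{d-1}/H$**.

The next result keeps the Dirichlet-type preconditioner of [1] and changes only its coarse solver. As in [1], take subdomains $O_i$ with bounded overlap, whose diameters and overlap widths are small fixed multiples of $\kappa^{-1}$. Let $V(O_i)$ consist of the functions in $V$ that vanish outside $O_i$. We use two properties of this decomposition:

- $\operatorname{Re}a(z,z)\ge\frac13\|z\|^2$ for $z\in V(O_i)$;
- there is a partition of unity $\theta_i$, with Lipschitz constants at most $C_0\kappa$, such that $\Pi(\theta_iV)\subset V(O_i)$.

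Let $Q_i$ be the Galerkin projection onto $V(O_i)$.

**Theorem 3 (shorter oversampling).** *There is a space $W\subset V$ with $\dim W\le C\kappa^d$, spanned by functions computed on and supported in patches of diameter $C\kappa^{-1}(\log\kappa)^{1-1/d}$, for which the Galerkin projection $Q_0:V\to W$ exists and*
$$Q^{(1)}=Q_0+(I-Q_0)^T\sum_{i\ge1}Q_i(I-Q_0)$$
*satisfies $\|Q^{(1)}\|\le C$ and $\operatorname{Re}(Q^{(1)}v,v)_\kappa\ge c\|v\|^2$. Here $T$ denotes the adjoint in $(\cdot,\cdot)_\kappa$.*

**Theorem 4 (rough media).** *Replace the volume integrand of $a$ by $\mathcal A\nabla u\cdot\nabla\bar v-\kappa^2\mathfrak n\,u\bar v$. Suppose $\mathcal A\in L^\infty$ is real, symmetric and uniformly positive definite, $\mathfrak n\in L^\infty$ is real, and (A1) and (A2) hold. Fix $s>0$ and use solver (a). Then $\|I-BA\|\le\kappa^{-s}$ for every $H\in[\kappa^{-1},1]$, provided*
$$n\ge C\big((\log\kappa)^{d-1}+(\kappa H)^{d-1}(\log\kappa)^{1-1/d}\big).$$

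## 3. Three lemmas

An estimate holds *under $N$ conditions* if it holds on a linear subspace of codimension at most $N$. A function $u\in V$ is *harmonic* in an open set $E\subset\mathbb R^d$ if $a(u,z)=0$ for all $z\in V$ supported in $E$. These test functions need not vanish on $\Gamma$.

**Lemma 5 (cutoffs).** *Let $\kappa h\le1$, and let $\chi:\mathbb R^d\to[0,1]$ have Lipschitz constant $\lambda$. Let $\omega$ be the union of the elements on which $\chi\not\equiv0$, and $\tau$ the union of those on which $\chi$ is not constant. For $u,z\in V$:*

*(a) $\|\Pi(\chi u)\|\le C(\|u\|_\omega+\lambda\|u\|_{0,\tau})$.*

*(b) $|a(\Pi(\chi u),z)-a(u,\Pi(\chi z))|\le C\lambda\big(\|u\|_\tau\|z\|_{0,\tau}+\|u\|_{0,\tau}\|z\|_\tau\big)$.*

*(c) If $a(u,\Pi(\chi^2u))=0$, then $\|\chi\nabla u\|_0\le C(\lambda\|u\|_{0,\tau}+\kappa\|\chi u\|_0)$.*

*Proof.* On an element $T$ of diameter $h_T$, scaling and equivalence of norms give, for continuous $\psi$,
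$$\|\Pi(\psi u)\|_{0,T}+h_T\|\nabla\Pi(\psi u)\|_{0,T}+h_T^{1/2}\|\Pi(\psi u)\|_{L^2(\partial T)}\le C\max_T|\psi|\,\|u\|_{0,T}.\tag{2}$$
Write $\chi=\chi_T+\psi$ with $\chi_T=\max_T\chi$. Then $|\psi|\le\lambda h_T$, and $\psi=0$ unless $T\subset\tau$. This gives (a). In (b) the terms containing $\chi_T$ cancel. The rest is bounded by (2), used with this $\psi$ and with $\psi=1$.

For (c), write $\chi^2=\chi_T^2+\psi$, so that $|\psi|\le2\chi_T\lambda h_T$, and take real parts. The boundary terms containing $\chi_T^2$ are imaginary, so
$$\sum_T\chi_T^2\|\nabla u\|_{0,T}^2\le\kappa^2\sum_T\chi_T^2\|u\|_{0,T}^2+C\lambda\sum_{T\subset\tau}\chi_T\|u\|_T\|u\|_{0,T}.$$
Conclude by Young's inequality and $\sum_T\chi_T^2\|u\|_{0,T}^2\le2\|\chi u\|_0^2+2\lambda^2h^2\|u\|_{0,\tau}^2$. ∎

**Lemma 6.** *There is $t_0=t_0(\Omega)>0$ such that the following holds for $0<t\le t_0$. Let $E\subset\mathbb R^d$, let $E^+$ be its $Ct$-neighbourhood, and let $N$ be the size of a maximal $t$-separated subset of $E\cap\overline\Omega$. Under $N$ conditions on $u\in H^1(\Omega)$,*
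$$\|u\|_{0,E}+t^{1/2}\|u\|_{L^2(\Gamma\cap E)}\le Ct\|\nabla u\|_{0,E^+}.$$

*Proof.* Since $\Omega$ is Lipschitz, each point $x$ of the separated set has an associated set $U_x\subset\Omega$ which contains the points of $\Omega$ within distance $t$ of $x$, lies within distance $Ct$ of $x$, and is a uniformly bi-Lipschitz image of a cube of side $t$. Require $\int_{U_x}u=0$ for each $x$. Sum the scaled Poincaré and trace inequalities over the $U_x$, which have bounded overlap. ∎

Both lemmas keep their constants when $\Omega$ and the mesh are dilated by a factor $\mu\ge1$ and $\kappa$ is replaced by $\kappa/\mu$.

The next lemma is a form of Horn's inequality for products of singular values [15]. Gram determinants on nested balls are used similarly by Colding–Minicozzi and Li [16].

**Lemma 7.** *Let $p_0\le\dots\le p_M$ be Hilbert seminorms on a finite-dimensional space. Let $0<\theta<1$, and let $N\ge1$ be an integer. If, for each $i$, $p_{i-1}\le\theta p_i$ under $N$ conditions, then $p_0\le\theta^{M/2}p_M$ under $2N$ conditions.*

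*Proof.* Otherwise the Hermitian form $p_0^2-\theta^Mp_M^2$ is positive definite on a subspace of dimension $2N$. Let $\mathsf G_i$ be the Gram matrix of $p_i$ in a fixed basis of that subspace. These matrices are positive definite, and $\det\mathsf G_0>\theta^{2NM}\det\mathsf G_M$.

By the min-max principle, all eigenvalues of $\mathsf G_i^{-1}\mathsf G_{i-1}$ are at most $1$, and at least $N$ of them are at most $\theta^2$. Thus $\det\mathsf G_{i-1}\le\theta^{2N}\det\mathsf G_i$ for every $i$, a contradiction. ∎

## 4. Counting discrete local solutions

Write $D_r$ for the open ball of radius $r$ about an arbitrary fixed point, taken as the origin.

**Proposition 8.** *There are $R_0,C,c>0$ such that the following holds when $H\in[\kappa^{-1},1]$ and $\max(\kappa H,R_0)\le R\le\kappa^{1+\alpha/2}H$. Under $CR^{d-1}$ conditions on the functions $u\in V$ harmonic in $D_{3H}$,*
$$\|u\|_{D_{2H}}\le e^{-cR}\|u\|_{D_{3H}}.$$

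For exact solutions in free space such a count is classical, and [14] studies the related separability of the Green's function. Here the ball may meet the impedance boundary, and the accuracy needed lies far below the discretization error. We therefore compare with the continuous equation only to gain a small power of $R$, and then iterate within the discrete space.

### Step 0: rescaling

Dilate by $\mu=R/H$, keeping the names $\Omega,\Gamma,V,a,A$. The radius $H$ becomes $R$. The wavenumber and mesh size become
$$k=\kappa/\mu\in[R^{-1},1],\qquad \eta=\mu h\le C_0\kappa^{-\alpha/2}\le C_0R^{-\alpha/3},\tag{3}$$
where we used $R\le\kappa^{3/2}$.

Let $\|\cdot\|_{1,E}$ be the unweighted $H^1(E\cap\Omega)$ norm, and let $\|\cdot\|_{-1}$ be the norm on $V'$ dual to $\|\cdot\|_1$. The rescaled energy norm lies between $k\|\cdot\|_1$ and $\|\cdot\|_1$, so (A2) gives
$$\|v\|_1\le C_0R^2\kappa^q\|Av\|_{-1}.\tag{4}$$
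Fix
$$\gamma=\alpha/20,\quad\beta=6+6q/\alpha,\quad J=\lceil(\beta+2)/\gamma\rceil,\quad\Lambda=\log R,\quad w_*=2+2J\Lambda .$$
We enlarge $R_0$ as needed. In particular, $\eta<1/10$.

Let $P=-\Delta-k^2$. For $u\in V$ and compactly supported $\varphi\in H^2(\mathbb R^d)$, Green's formula reads
$$\int_\Omega u\,\overline{P\varphi}=a(u,\varphi)+\int_\Gamma u\,(ik\bar\varphi-\partial_n\bar\varphi).$$
Let $E$ be the open $1$-neighbourhood of $\operatorname{supp}\varphi$. Then $\Pi\varphi$ is supported in $E$, and $\|\varphi-\Pi\varphi\|_1\le C\eta\|\varphi\|_{H^2}$ because $d\le3$. The trace inequality $\|v\|_{L^2(\Gamma)}\le C\|v\|_1$ is uniform in $\mu\ge1$. Therefore
$$\Big|\int_\Omega u\,\overline{P\varphi}\Big|\le|a(u,\Pi\varphi)|+C\big(\eta\|u\|_{1,E}+\|u\|_{L^2(\Gamma\cap E)}\big)\|\varphi\|_{H^2}.\tag{5}$$

We also need the following inequality, for a bounded interval $I$ and any constant $\nu\in\mathbb R$:
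$$\|y\|_{L^2(I)}\le|I|^2\,\|-y''+\nu y\|_{L^2(I)}\qquad(y\in H^2_0(I)).\tag{6}$$
To prove it, let $f\in H_0^1(I)$ and $\zeta\in\mathbb C$. We can recover $f$ from $f'-\zeta f$ by integrating from either endpoint. For one of the endpoints, the kernel $e^{\zeta(x-t)}$ has modulus at most $1$. Thus $\|f\|_{L^2}\le|I|\,\|f'-\zeta f\|_{L^2}$. Apply this twice, with $\zeta=\pm\sqrt\nu$.

### Step 1: local stability is polynomial in $R$

We claim that
$$\|v\|_1\le R^\beta\|Av\|_{-1}\qquad\text{for }v\in V\text{ supported in }D_{3R}.\tag{7}$$
If $\eta>R^{-3}$, then (3) gives $\kappa\le CR^{6/\alpha}$, and (7) follows from (4).

Suppose $\eta\le R^{-3}$. Fourier transformation in $d-1$ variables and (6) give
$$\|\psi\|_{L^2}\le100R^2\|P\psi\|_{L^2}\qquad(\psi\in C_c^\infty(D_{5R})),$$
a case of Hörmander's inequality. Extend $v$ by zero outside $\Omega$. By the Hahn–Banach theorem, $P\varphi_0=v$ has a solution in $D_{5R}$ with $\|\varphi_0\|_{L^2}\le100R^2\|v\|_0$. Interior regularity on unit balls and a cutoff give a compactly supported $\varphi$ with $P\varphi=v$ in $D_{3R}$ and $\|\varphi\|_{H^2}\le CR^2\|v\|_0$.

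Put $f=\|Av\|_{-1}$. Then (5) yields
$$\|v\|_0\le CR^2\big(f+\eta\|v\|_1+\|v\|_{L^2(\Gamma)}\big).$$
The imaginary and real parts of $a(v,v)$ give
$$\|v\|_{L^2(\Gamma)}^2\le Rf\|v\|_1,\qquad\|v\|_1^2\le f\|v\|_1+2\|v\|_0^2 .$$
Hence
$$\|v\|_1\le CR^2f+CR^{-1}\|v\|_1+CR^{5/2}(f\|v\|_1)^{1/2}.$$
So $\|v\|_1\le CR^5f$, which proves (7).

### Step 2: test functions on a thin shell

For $r\in[2R,3R]$ let $S(w)=\{x\in\mathbb R^d:\big||x|-r\big|<w\}$.

**Claim.** *For $1\le w\le w_*$ there is a subspace $Z\subset L^2(S(w))$ with $\dim Z\le CR^{d-1}$ and the following property. For each $g\in L^2(S(w))$ orthogonal to $Z$, extended by zero, there is $\varphi\in H^2(\mathbb R^d)$ supported in $S(w+\Lambda)$ with*
$$\|\varphi\|_{H^2}\le Cw^2\|g\|_{L^2},\qquad\|P\varphi-g\|_{L^2}\le CR^{-1}\|g\|_{L^2}.\tag{8}$$

*Proof.* Expand functions as $\sum_Y\rho^{-(d-1)/2}y_Y(\rho)Y(x/\rho)$, where $\rho=|x|$ and $Y$ runs over orthonormal spherical harmonics with eigenvalues $\lambda_Y\ge0$. The expansion is unitary in $L^2$, and $P$ acts on $y_Y$ as
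$$-\partial_\rho^2+\nu_Y(\rho),\qquad\nu_Y(\rho)=\frac{\lambda_Y+(d-1)(d-3)/4}{\rho^2}-k^2 .$$
Call $Y$ *low* if $\lambda_Y\le64R^2$. There are at most $CR^{d-1}$ low harmonics. Let $Z$ be spanned by the functions corresponding to two independent real solutions of $-y''+\nu_Yy=0$ on $I=(r-w,r+w)$, for each low $Y$. Split $g=g_{\rm low}+g_{\rm high}$.

For low $Y$, solve $-y''+\nu_Yy=g_Y$ on $I$ with zero Cauchy data at the left endpoint. Since $g\perp Z$, integration by parts shows that the Cauchy data also vanish at the right endpoint. On $I$ we have $|\nu_Y-\nu_Y(r)|\le Cw/R$, so (6) gives
$$\|y\|_{L^2}\le4w^2\|g_Y\|_{L^2}+Cw^3R^{-1}\|y\|_{L^2}.$$
The last term is absorbed because $w\le C\log R$. Summing over low $Y$ gives $\varphi_{\rm low}$ supported in $\overline{S(w)}$, with $P\varphi_{\rm low}=g_{\rm low}$ and $\|\varphi_{\rm low}\|_{L^2}\le8w^2\|g\|_{L^2}$.

Next consider the functions in $H_0^1(S(w+\Lambda))$ that have no low components. Since the shell lies in $D_{4R}$, they satisfy $\|\nabla\xi\|_{L^2}^2\ge4\|\xi\|_{L^2}^2$. By the Lax–Milgram theorem, one of them, $\varphi_1$, solves $P\varphi_1=g_{\rm high}$ in $S(w+\Lambda)$.

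The weight $\psi=\operatorname{dist}(\cdot,S(w))$ is radial, so $\xi=e^\psi\varphi_1$ has no low components either. Test the equation with $e^{2\psi}\varphi_1$ and take real parts. As $|\nabla\psi|\le1$, $k\le1$ and $\psi=0$ on $S(w)$, we obtain
$$\|\nabla\xi\|_{L^2}^2-2\|\xi\|_{L^2}^2\le\|g\|_{L^2}\|\xi\|_{L^2}.$$
Hence $\|e^\psi\varphi_1\|_{L^2}+\|e^\psi\nabla\varphi_1\|_{L^2}\le C\|g\|_{L^2}$.

Take $\zeta\in C_c^\infty(S(w+\Lambda))$ equal to $1$ on $S(w+\Lambda-1)$, with uniformly bounded derivatives up to order two. Set $\varphi=\varphi_{\rm low}+\zeta\varphi_1$. Then $P\varphi-g=[P,\zeta]\varphi_1$ has norm at most $Ce^{-\Lambda}\|g\|_{L^2}$. Finally, $\|\varphi\|_{H^2}\le C(\|P\varphi\|_{L^2}+\|\varphi\|_{L^2})$. ∎

### Step 3: gaining a power of $R$

From now on, $u$ is harmonic in $D_{3R}$ and $2R\le r\le3R-w_*$. Let $2\le w\le w_*-2\Lambda$. We show that, under $CR^{d-1}$ conditions,
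$$\|u\|_{1,S(w)}\le R^{-\gamma}\|u\|_{1,S(w+2\Lambda)}.\tag{9}$$

First we control the boundary trace. Put $w'=w+\Lambda+2$, and apply Lemma 6 with $E=\Gamma\cap S(w')$ and $t=R^{-1/5}$.

The boundary $\Gamma$ lies in a fixed number of hyperplanes. Each one that meets $S(w')$ does so in a $(d-1)$-dimensional annulus or ball, with radii $0\le\rho_1\le\rho_2\le4R$ and $\rho_2^2-\rho_1^2\le4rw'$. Thus $\rho_2-\rho_1\le2(rw')^{1/2}$, and the number of conditions is at most
$$Ct^{1-d}R^{d-2}(Rw')^{1/2}\le CR^{d-11/10}(\log R)^{1/2}\le CR^{d-1}.$$
Under these conditions,
$$\|u\|_{L^2(\Gamma\cap S(w'))}\le CR^{-1/10}\|u\|_{1,S(w+2\Lambda)}.$$

Next let $g$ equal $u$ on $S(w+1)\cap\Omega$ and zero elsewhere. Require $g\perp Z$, where $Z$ comes from Step 2 with width $w+1$, and let $\varphi$ be the corresponding test function. Since $\Pi\varphi$ is supported in $S(w')\subset D_{3R}$, we have $a(u,\Pi\varphi)=0$. Write
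$$\|g\|_{L^2}^2=\int_\Omega u\,\overline{P\varphi}+\int_\Omega u\,\overline{(g-P\varphi)} .$$
Then (5) and (8) give
$$\|u\|_{0,S(w+1)}\le C\big(\Lambda^2(\eta+R^{-1/10})+R^{-1}\big)\|u\|_{1,S(w+2\Lambda)}.$$
Lemma 5(c), with $\chi=1$ on $S(w)$ and $\chi=0$ outside $S(w+\frac12)$, gives $\|u\|_{1,S(w)}\le C\|u\|_{0,S(w+1)}$. Now (9) follows from (3), because $\gamma<\min(\alpha/3,1/10)$.

### Step 4: from shells to balls

Apply (9) with $w=2+2j\Lambda$ for $j=0,\dots,J-1$. Since $J$ is a constant, under $CR^{d-1}$ conditions we have
$$\|u\|_{1,S(2)}\le R^{-\beta-2}\|u\|_{1,D_{r+w_*}}.$$
Let $\chi$ be $1$-Lipschitz, equal to $1$ on $D_r$ and to $0$ outside $D_{r+1}$. Put $v=\Pi(\chi u)$. For every $z\in V$ we have $a(u,\Pi(\chi z))=0$, so Lemma 5(b) gives $\|Av\|_{-1}\le C\|u\|_{1,S(2)}$. Since $v=u$ on $D_{r-1}$, (7) yields
$$\|u\|_{1,D_{r-1}}\le R^{-1}\|u\|_{1,D_{r+w_*}}.$$

Thus Lemma 7 applies with
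$$p_i=\|\cdot\|_{1,D_{2R+i(w_*+1)}},\qquad M=\lfloor R/(w_*+1)\rfloor,\qquad\theta=R^{-1}.$$
Because $w_*\le C\log R$, we have $\theta^{M/2}\le e^{-2cR}$ for some $c>0$. Returning to the energy norm costs a factor $k^{-1}\le R\le e^{cR}$. This proves Proposition 8. ∎

## 5. Proofs of Theorems 1 and 2(i)

**The local solvers.** Put $T_\ell v=v|_{\Omega_\ell}-G_\ell Av$. We show that $G_\ell$ is well defined, that $T_\ell v\in X_\ell$, and that
$$\sum_\ell\|T_\ell v\|_{\Omega_\ell}^2\le\Theta^2\|v\|^2,\tag{10}$$
with $\Theta\le C$ for solver (a) and $\Theta\le\kappa^C$ for solver (b).

For (a), every $F\in V'$ equals some $Av$, by (A2). The constraint set is then $v|_{\Omega_\ell}+X_\ell$. So $T_\ell v$ is the orthogonal projection of $v|_{\Omega_\ell}$ onto $X_\ell$, and (10) follows from bounded overlap.

For (b), write $\preceq$ for inequality up to a fixed power of $\kappa$. By inverse estimates and the lower bound on element diameters, $a_\ell$ and $E_\ell$ have norms $\preceq1$. Let $u\in V_\ell$, and let $f$ be the dual norm of $a_\ell(u,\cdot)$ on $V_\ell$. Taking imaginary parts gives
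$$\kappa\|u\|_{L^2(\partial\Omega_\ell)}^2\le f\|u\|_{\Omega_\ell}.$$
Let $u_0\in V_\ell^0$ be obtained from $u$ by setting the nodal values on $\partial\Omega_\ell$ to zero. Inverse estimates give $\|u-u_0\|_{\Omega_\ell}\preceq\|u\|_{L^2(\partial\Omega_\ell)}$. For $z\in V$,
$$a(u_0,z)=a_\ell(u,z)-a_\ell(u-u_0,z),$$
so (A2) gives $\|u_0\|\preceq f+\|u-u_0\|_{\Omega_\ell}$. Therefore
$$\|u\|_{\Omega_\ell}\preceq f+(f\|u\|_{\Omega_\ell})^{1/2},$$
and hence $\|u\|_{\Omega_\ell}\preceq f$. This proves solvability. It also proves (10), since there are $O(\kappa^d)$ subdomains. Finally, $T_\ell v\in X_\ell$ because $a_\ell(\cdot,z)=a(\cdot,z)$ for $z\in V_\ell^0$.

**The one-level error is close to $V_0$.** Choose a maximal $H$-separated subset of $\{x\in\overline\Omega:\chi_\ell(x)\neq0\}$. It has $O(1)$ points. The balls of radius $2H$ about them cover every element on which $\chi_\ell\not\equiv0$. For $u\in X_\ell$, the extension $E_\ell u$ is harmonic in the concentric balls of radius $3H$.

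Let $R$ be as in Proposition 8, and let $n\ge CR^{d-1}$. By that proposition, Lemma 5(a) and the min-max principle, the $(n+1)$-st singular value of (1) is at most $Ce^{-cR}$.

Let $\pi_\ell:X_\ell\to S_\ell$ be the orthogonal projection, and put
$$T_0v=\sum_\ell\Pi(\chi_\ell\pi_\ell T_\ell v)\in V_0 .$$
Since $(I-LA)v=\sum_\ell\Pi(\chi_\ell T_\ell v)$, bounded overlap and (10) give
$$\|I-LA-T_0\|\le C\Theta e^{-cR}.\tag{11}$$

**Proof of Theorem 2(i).** Use solver (a), and take $R=R_1\kappa H$ with $R_1$ a large constant. Then $L+T_0A^{-1}$ has the stated type, and (11) is at most $\frac12$. ∎

**Proof of Theorem 1.** We first check that $\|\cdot\|_\#$ and $\|\cdot\|_*$ are uniformly equivalent. Since $\kappa H\ge1$, Lemma 5(a) gives $\sum_\ell\|\Pi(\chi_\ell z)\|^2\le C\|z\|^2$. With $z=\sum_\ell\Pi(\chi_\ell z)$, this gives $\|F\|_*\le C\|F\|_\#$. Conversely, let $z_\ell\in V_\ell^0$ be the Riesz representative of $F|_{V_\ell^0}$. Then
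$$\|F\|_\#^2=F\Big(\sum_\ell z_\ell\Big)\le C\|F\|_*\|F\|_\# .$$

By (A2), $K$ is therefore well defined and linear. For all $e\in V$ and $w\in V_0$,
$$\|e-KAe\|\le C\kappa^q\|A(e-KAe)\|_\#\le C\kappa^q\|A(e-w)\|_\#\le C\kappa^q\|e-w\|.$$
Take $e=(I-LA)v$ and $w=T_0v$. Since $I-BA=(I-KA)(I-LA)$, we obtain
$$\|I-BA\|\le C\kappa^q\Theta e^{-cR}.$$
Choose $R=\kappa H+C_2\log\kappa$, with $C_2$ so large that this is at most $\kappa^{-s}$. The choice is admissible in Proposition 8, because $\kappa H\ge1$ and $1+C_2\log\kappa\le\kappa^{\alpha/2}$ for large $\kappa$. ∎

## 6. Proof of Theorem 2(ii)

Put $\delta=4jH$, so that $\kappa\delta\ge1$. Let $\mathcal U$ be the span of the plane waves $e^{i\xi\cdot x}$ with
$$\xi=\big(\xi',(\kappa^2-|\xi'|^2)^{1/2}\big),\qquad\xi'\in\tfrac{2\pi}{\delta}\mathbb Z^{d-1},\quad|\xi'|\le\kappa .$$
Then $\dim\mathcal U\ge c(\kappa\delta)^{d-1}$. These waves are orthogonal on every axis-parallel cube $Q$ whose side is a multiple of $\delta$. So, for $U=\sum c_\xi e^{i\xi\cdot x}$ and $m\ge0$,
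$$\|\nabla^mU\|_{L^2(Q)}^2=\kappa^{2m}|Q|\sum|c_\xi|^2 .\tag{12}$$

Let $M$ be a large integer depending only on $d$. If $c_1$ is small, $\Omega$ contains at least $c\delta^{-d}$ disjoint axis-parallel open cubes $Q$ of side $M\delta$. Let $Q'$ and $Q''$ be the concentric cubes of sides $(M-2)\delta$ and $(M-4)\delta$. Choose $\zeta_Q\in C_c^\infty(Q)$ equal to $1$ on $Q'$, with $|\nabla^m\zeta_Q|\le C_m\delta^{-m}$ and $C_m$ independent of $M$.

The functions
$$u=\sum_Q\zeta_QU_Q,\qquad U_Q\in\mathcal U,$$
form a space of dimension at least $c\kappa^{d-1}/(jH)$. This exceeds $jN$ if $c_1$ is small. By (12), they satisfy $\|u\|_{H^{p+1}}\le C\kappa^p\|u\|$ and
$$\|u\|_{Q\setminus Q''}^2\le C\Big(\frac{M^d}{(M-4)^d}-1\Big)\|u\|_{Q''}^2,$$
with the last $C$ independent of $M$. Fix $M$ so that $\|u\|_{\bigcup Q''}\ge\frac34\|u\|$.

Write $B=L+K$ as in the definition of type $(H,N)$. Counting dimensions, we can choose $u\ne0$ such that $F=a(u,\cdot)$ satisfies
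$$K(AL)^iF=0\qquad(0\le i<j).$$
By induction, $(BA)^iBF=L(AL)^iF$ for $0\le i<j$.

The functional $F$ is integration against $-\Delta u-\kappa^2u$, which vanishes on every $Q'$. Each application of $L$ spreads nodal supports by at most $H$, and each application of $A$ by at most $h$. Passing from the source to nodal values, and from nodal values to a function, each adds at most $h$. The total spread is at most $(2j+1)H<\delta$.

So every $v$ in the Krylov space vanishes on every $Q''$, and $\|u-v\|\ge\|u\|_{\bigcup Q''}\ge\frac34\|u\|$. ∎

## 7. Proof of Theorem 3

**Construction.** Take $H=\kappa^{-1}(\log\kappa)^{1-1/d}$. Build $L$ with solver (a), and build $V_0$ with $R=\kappa H+C_2\log\kappa$ so large that (11) is at most $\kappa^{-q-1}$. Then
$$\dim V_0\le CH^{-d}(\log\kappa)^{d-1}=C\kappa^d .$$

Let $\sigma\in(0,\frac12)$ be a small constant, fixed at the end. Below, $C$ and $c$ do not depend on $\sigma$, and $(\cdot,\cdot)$ is the $L^2(\Omega)$ inner product.

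Partition $\Omega$ into the Voronoi cells of a maximal $c\sigma\kappa^{-1}$-separated set. Let $Y$ be the space of cellwise constants, identified with functionals through $(\cdot,\cdot)$, and let $\pi$ be the $L^2$ projection onto $Y$. Then $\dim Y\le C\sigma^{-d}\kappa^d$. The Poincaré inequality on the sets $U_x$ of Lemma 6 gives
$$\kappa\|v-\pi v\|_0\le\sigma\|\nabla v\|_0 .$$
Let $W$ be the sum of $LY+V_0$ and its complex conjugate. It has the stated dimension and locality.

**Approximation.** The form $a^+(v,z)=a(v,z)+2\kappa^2(\pi v,z)$ is coercive, because
$$\operatorname{Re}a^+(v,v)=\|v\|^2-2\kappa^2\|v-\pi v\|_0^2\ge\tfrac12\|v\|^2 .$$
Given $f\in L^2(\Omega)$, let $u,w\in V$ solve
$$a(u,z)=(f,z),\qquad a^+(w,z)=(f,z-\pi z)\qquad(z\in V).$$
Then $\|w\|\le2\sigma\kappa^{-1}\|f\|_0$. Moreover $A(u-w)=g$, where $g=\pi f+2\kappa^2\pi w\in Y$ and $\|g\|_0\le3\|f\|_0$. By (A2), $\|u-w\|\le C\kappa^{q-1}\|f\|_0$. Since $u-w=Lg+(I-LA)(u-w)$, (11) gives, for large $\kappa$,
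$$\operatorname{dist}(u,W)\le3\sigma\kappa^{-1}\|f\|_0 .$$
The same bound holds for the adjoint problem, because $a(z,\bar u)=a(u,\bar z)$ and $W=\overline W$.

**The coarse projection.** We use Schatz's argument [17]. Suppose $e\in V$ and $a(e,W)=0$. Testing with the adjoint solution for the data $e$ gives $\kappa\|e\|_0\le C\sigma\|e\|$. For small $\sigma$, it follows that $\operatorname{Re}a(e,e)\ge\frac12\|e\|^2$.

Taking $e\in W$ shows that $Q_0$ exists. For $e=v-Q_0v$ we have $a(e,e)=a(e,v)$, so $\|e\|\le C\|v\|$. The trace inequality $\|e\|_{L^2(\Gamma)}^2\le C\|e\|_0\|e\|$ also gives
$$|(e,z)_\kappa-a(e,z)|\le C\sigma^{1/2}\|e\|\,\|z\|\qquad(z\in V).\tag{13}$$

**The field of values.** Put $z=\sum_{i\ge1}Q_ie$ and $\Sigma=\sum_{i\ge1}\|Q_ie\|^2$. Local coercivity and bounded overlap give
$$\tfrac13\Sigma\le\operatorname{Re}a(e,z),\qquad\|z\|^2\le C\Sigma .$$
Hence $\|z\|\le C\|e\|$, and so $\|Q^{(1)}\|\le C$. In the other direction,
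$$\tfrac12\|e\|^2\le\operatorname{Re}a(e,e)=\sum_{i\ge1}\operatorname{Re}a(Q_ie,\Pi(\theta_ie))\le C\Sigma^{1/2}\|e\| .$$
Finally, $(v,Q^{(1)}v)_\kappa=\|Q_0v\|^2+(e,Q_0v+z)_\kappa$ and $a(e,Q_0v)=0$. By (13),
$$\operatorname{Re}(v,Q^{(1)}v)_\kappa\ge\|Q_0v\|^2+c\|e\|^2-C\sigma^{1/2}\|v\|^2 .$$
Since $v=Q_0v+e$, a sufficiently small fixed $\sigma$ completes the proof. ∎

## 8. Proof of Theorem 4

Lemma 5 holds with the same proof, with constants depending on the coefficient bounds. For solver (a), Section 5 uses constant coefficients only through Proposition 8. So it suffices to prove the following: for each fixed $m>0$, functions harmonic in $D_{3H}$ satisfy $\|u\|_{D_{2H}}\le\kappa^{-m}\|u\|_{D_{3H}}$ under the number of conditions stated in the theorem.

Let $\rho_0=\kappa^{-1}(\log\kappa)^{1-1/d}$ and $M=\lceil C_3\log\kappa\rceil$, with $C_3$ large.

**Small balls.** Let $\kappa^{-1}\le\rho\le10\rho_0$, and let $u$ be harmonic in $D_{3\rho}$. Put $\delta=\rho/M$ and $r_i=2\rho+i\delta$ for $0\le i\le M$. By (A1), $h\le\delta/8$ for large $\kappa$.

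For $1\le i\le M$, take $\chi=1$ on $D_{r_{i-1}}$ and $\chi=0$ outside $D_{r_{i-1}+\delta/4}$, with Lipschitz constant $4/\delta$. Let $S=\{x:\big||x|-r_{i-1}\big|<\delta/2\}$. Lemma 5(c) gives
$$\|u\|_{D_{r_{i-1}}}\le C\big(\delta^{-1}\|u\|_{0,S}+\kappa\|\chi u\|_0\big).$$
For a small constant $\varepsilon$, apply Lemma 6 twice: to $u$ on $S$ with $t=\varepsilon\delta$, and to $\chi u$ on $D_{3\rho}$ with $t=\varepsilon/\kappa$. Under $C_\varepsilon(M^{d-1}+(\kappa\rho)^d)$ conditions,
$$\delta^{-1}\|u\|_{0,S}\le C\varepsilon\|u\|_{D_{r_i}},\qquad\kappa\|\chi u\|_0\le C\varepsilon\big(\|u\|_{D_{r_i}}+\delta^{-1}\|u\|_{0,S}\big).$$
Thus $\|u\|_{D_{r_{i-1}}}\le\frac12\|u\|_{D_{r_i}}$ if $\varepsilon$ is small enough. Since $(\kappa\rho)^d\le C(\log\kappa)^{d-1}$, Lemma 7 gives, under $C(\log\kappa)^{d-1}$ conditions,
$$\|u\|_{D_{2\rho}}\le2^{-M/2}\|u\|_{D_{3\rho}}.\tag{14}$$
This is a discrete Helmholtz analogue of the estimate in [12]. It settles the case $H\le10\rho_0$.

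**Large balls.** If $H>10\rho_0$, take a maximal $\rho_0$-separated subset of the sphere $|x|=5H/2$. Apply (14) with $\rho=\rho_0$ about each of its points. The total number of conditions is at most
$$C(H/\rho_0)^{d-1}(\log\kappa)^{d-1}=C(\kappa H)^{d-1}(\log\kappa)^{1-1/d}.$$
The balls of radius $3\rho_0$ lie in $D_{3H}$ and have bounded overlap. Those of radius $2\rho_0$ cover $S'=\{x:\big||x|-5H/2\big|<\rho_0\}$. So $\|u\|_{S'}\le C2^{-M/2}\|u\|_{D_{3H}}$.

Take $\chi=1$ on $D_{5H/2}$ and $\chi=0$ outside $D_{5H/2+\rho_0/2}$, with Lipschitz constant $2/\rho_0\le2\kappa$. By (A2) and Lemma 5(b),
$$\|u\|_{D_{2H}}\le\|\Pi(\chi u)\|\le C\kappa^q\|u\|_{S'}\le C\kappa^q2^{-M/2}\|u\|_{D_{3H}}.$$
This is at most $\kappa^{-m}\|u\|_{D_{3H}}$ when $C_3$ is large. ∎

## 9. Scope

The results concern coarse dimension, locality and convergence in exact arithmetic. They do not address setup cost or the conditioning of the coarse basis. The degree $p$ is fixed, so the $hp$ regime of [7] is not covered.

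For $\kappa H\ll\log\kappa$, the correction in Theorem 2(i) has optimal rank but is not locally computable. Whether a locally computed coarse problem can attain that rank in this range is left open. So is the necessity of the logarithmic factor multiplying $(\kappa H)^{d-1}$ in Theorem 4.
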